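\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\saa}{\Sigma_A^+}
\newcommand{\sAA}{\Sigma_{\mathcal A}^+}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mtb}{\Lambda_{\partial K}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Pair correlations for open billiards]
{A short proof of the pair correlation asymptotics for open billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two asymptotic formulae of Petkov and Stoyanov for
pairs of periodic trajectories of an open billiard. It needs no spectral or
perturbation theory of Ruelle operators and no comparison between the operators
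of different codings. The second formula, which concerns shrinking intervals, is
derived from the Dolgopyat type estimates alone, without assuming that the stable
and unstable laminations are Lipschitz. For intervals shrinking at a small
polynomial rate, the same argument applies to every open billiard in any dimension.
\end{abstract}

\maketitle

\noindent{\bf AMS Subject Classification:} Primary: 37C83, Secondary: 37C27, 37C30.

\noindent{\bf Key words:} open billiard, periodic rays, pair correlation, local limit theorem.

\section{Introduction}

In \cite{PS2} Petkov and Stoyanov count the pairs of periodic trajectories of an
open billiard which have at most $n$ reflections and whose difference of lengths
lies in a given interval. Their first theorem treats a fixed interval. Their
second treats shrinking intervals, under the hypothesis that Dolgopyat type
estimates hold and that the stable and unstable laminations are Lipschitz. Both
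are modelled on results of Pollicott and Sharp \cite{PoS1} for closed geodesics.

The proof in \cite{PS2} conjugates the Ruelle operators of two codings and shows,
using curvatures of unstable wave fronts, that the conjugacy is Lipschitz. It
deduces a non-lattice property from length estimates in \cite{St1}, and then
refers to the analysis of a product shift in \cite{PoS1}, which rests on the
spectral theory of complex Ruelle operators. Further correlation results for
geodesics appear in \cite{PoS3}. The closest later work on billiards is
\cite{PS3}, where single trajectories are counted in exponentially small
intervals. It works in one Markov coding, and uses Lipschitz holonomies, the
complex pressure function and Ruelle's lemma.

In this paper we prove both theorems of \cite{PS2} directly. We begin with the statements.

Let $K=K_1\cup\dots\cup K_{\kappa_0}\subset\R^N$, with $N\ge2$ and $\kappa_0\ge3$,
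be a disjoint union of compact bodies with $C^3$ boundaries. The bodies are
strictly convex, in the usual sense that their second fundamental forms are
positive definite, and they satisfy the no-eclipse condition
\[
\text{(H)}\qquad K_l\cap\text{convex hull}\,(K_i\cup K_j)=\emptyset
\quad\text{for distinct } i,j,l .
\]
A \emph{periodic ray} $\gamma$ is an oriented closed billiard trajectory in the
exterior of $K$. For primitive $\gamma$, let $T_\gamma$ be its length and
$|\gamma|$ its number of reflections. Counting primitive rays, put
\[
\pi(n,I)=\#\{(\gamma,\gamma'):\ |\gamma|,|\gamma'|\le n,\ T_\gamma-T_{\gamma'}\in I\}.
\]
Set $\lambda=\kappa_0-1$, so that $h_0=\log\lambda$ is the topological entropy of
the billiard ball map. Given $a<b$ and $\epsilon_n>0$, write
$I_n(z)=[z+\epsilon_na,\,z+\epsilon_nb]$. All our results concern the formula
\begin{equation}\label{main}
\lim_{n\to\infty}\ \sup_{z\in\R}\
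\Bigl|\frac{\beta n^{5/2}}{\epsilon_ne^{2h_0n}}\,\pi(n,I_n(z))
-\frac{(b-a)e^{2h_0}}{(2\pi)^{1/2}(e^{h_0}-1)^2}\,e^{-z^2/2\beta^2n}\Bigr|=0 .
\end{equation}

\begin{thm}\label{t1}
There is $\beta>0$ such that \eqref{main} holds with $\epsilon_n=1$ for all
$a<b$. In particular,
\[
\pi(n,[a,b])\sim\frac{(b-a)e^{2h_0}}{(2\pi)^{1/2}\beta(e^{h_0}-1)^2}\,
\frac{e^{2h_0n}}{n^{5/2}},\qquad n\to\infty .
\]
\end{thm}

The hypothesis of the next theorem is a condition (D), stated in
Subsect.~\ref{markov}. It is a weaker form of the Dolgopyat type estimates assumed
in \cite[Theorem 2]{PS2}.

\begin{thm}\label{t2}
Assume {\rm (D)}. Then there is $\eta>0$ such that \eqref{main} holds, with the
same $\beta$, for all $a<b$ and all sequences satisfying
$e^{-\eta n}\le\epsilon_n\le1$ for large $n$. In particular it holds if
$\epsilon_n\to0$ subexponentially, that is, with $|\log\epsilon_n|/n\to0$. For
each fixed $z$ we then have
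\[
\pi(n,I_n(z))\sim\frac{(b-a)e^{2h_0}\epsilon_n}{(2\pi)^{1/2}\beta(e^{h_0}-1)^2}\,
\frac{e^{2h_0n}}{n^{5/2}},\qquad n\to\infty .
\]
\end{thm}

These statements contain Theorems 1 and 2 of \cite{PS2}, and they make no
assumption on the laminations. Exponentially small intervals already occur in
\cite[Proposition 5]{PS2}, for pairs with $|\gamma|=|\gamma'|$. Condition (D) is
known for all open billiards in the plane \cite{St2}, and under additional
assumptions for $N\ge3$ \cite{St3,St4}.

The proof starts from a geometric observation. Folding a suitable periodic ray
back on itself gives a polygon with another itinerary, and this polygon is not
a billiard trajectory. Convexity then yields two rays with the same number of
reflections whose lengths are different but arbitrarily close (Lemma \ref{fold}).
One such pair forces cancellation between two terms of a Ruelle operator, and gives
a Gaussian bound on a whole bounded range of frequencies at once
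(Proposition \ref{gauss}). This bound replaces the non-lattice property, the
spectral radius theorem and the criterion for positivity of the variance. Near
frequency zero we then need only a pointwise limit, which comes from Taylor's
formula. At large frequencies we apply (D) only to indicator functions of
cylinders, which is why the regularity of the laminations plays no role.
Dominated convergence completes the proof.

Several ingredients are borrowed. Cancellation between two branches, in a norm
depending on the frequency, is Dolgopyat's device \cite{D1}. Related arguments give
local limit theorems in the work of Dolgopyat and Sarig \cite{DS} and of Dolgopyat
and Hafouta \cite{DH}. Lemma \ref{freeze} is a one-step version of the telescoping
argument in Ruelle's lemma \cite{R,W}, and the Poisson equation in
Proposition \ref{clt} goes back to Gordin \cite{G}. Stoyanov used rays with long runs
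between two bodies in \cite{St1}, and time reversal to prove non-integrability in
\cite{St4}. The fact that periodic sums do not depend on the coding is noted in
\cite{PS2}.

We use without proof only the classical facts about the two codings recalled in
Sect.~2, including Sinai's lemma, and Selberg's approximations to the indicator of
an interval. Sect.~3 contains the estimates for periodic sums, and Sect.~4 the
proofs of the theorems. In Sect.~5, which is not needed for these proofs, we show
that (D) can be dropped if $\epsilon_n$ decays at a small polynomial rate.

\section{Symbolic codings}

Consider a one-sided subshift of finite type with shift $\sigma$. All words are
assumed admissible. We write $|w|$ for the number of letters of $w$, and $\one_w$
for the indicator of the set of sequences beginning with $w$. The word $w$ is
\emph{closed} if $w^\infty=www\cdots$ is admissible. For $k\ge1$, the notation
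$x\sim_ky$ means that $x$ and $y$ have the same first $k$ letters. Given
$\theta\in(0,1)$, let $|g|_\theta$ be the least constant such that
$|g(x)-g(y)|\le|g|_\theta\,\theta^k$ whenever $x\sim_ky$. We call $g$
\emph{H\"older} if $|g|_\theta<\infty$ for some $\theta$. In that case the sums
$g_n=g+g\circ\sigma+\dots+g\circ\sigma^{n-1}$ satisfy, for some $M\ge1$,
\begin{equation}\label{dist}
|g_n(wx)-g_n(wy)|\le M\theta^k\qquad\text{if } |w|=n,\ x\sim_ky ,
\end{equation}
as one sees by summing a geometric series. The letters $C$ and $c$ denote positive
constants which may change from line to line.

\subsection{Coding by the boundary components}

Let $\saa$ be the space of sequences $(x_j)_{j\ge0}$ in $\{1,\dots,\kappa_0\}$ with
$x_j\ne x_{j+1}$. It has $\kappa_0\lambda^{n-1}\le2\lambda^n$ words of length $n$.

The following is classical (\cite{I}, \cite[Ch.~10]{PS1}). Every two-sided sequence
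$\xi$ with $\xi_j\ne\xi_{j+1}$ is the itinerary of exactly one billiard trajectory.
Its reflection points $P_j(\xi)\in\partial K_{\xi_j}$ satisfy
$\|P_0(\xi)-P_0(\xi')\|\le Ce^{-ck}$ if $\xi_j=\xi_j'$ for $|j|\le k$.
Thus a closed word $w$ determines a periodic ray with $|w|$ reflections, not
necessarily primitive. Let $T(w)$ be its total length.

Sinai's lemma \cite[Proposition 1.2]{PP} says that a H\"older function on a
two-sided subshift is cohomologous to a H\"older function of the coordinates
$j\ge0$. Applied to $\|P_1(\xi)-P_0(\xi)\|$, it gives a real H\"older function $f$
on $\saa$ such that $f_{|w|}(w^\infty)=T(w)$ for all closed $w$. With the notation
$S(w,x)=f_{|w|}(wx)$ we have
\begin{equation}\label{cocycle}
S(ww',x)=S(w,w'x)+S(w',x),\qquad S(w,w^\infty)=T(w).
\end{equation}

Let $e_j$ be the unit vector pointing from $P_j$ to $P_{j+1}$. By (H), no point of
one body lies on a segment whose ends belong to other bodies, so compactness gives
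$\|e_j-e_{j-1}\|\ge c$. In other words, the reflections are uniformly transversal.
Hence the billiard ball map $B:(P_0,e_0)\mapsto(P_1,e_1)$ is $C^1$ near the compact
set $\mtb$ of all pairs $(P_0(\xi),e_0(\xi))$, and so it is Lipschitz on $\mtb$.

\subsection{Two rays of almost equal length}

Consider the closed words $w_k=31(21)^{k-1}$, of length $2k$, and put
\[
\Delta_k=T(w_kw_k)-T(w_{k-1}w_{k+1}),\qquad k\ge2 .
\]

\begin{lem}\label{fold}
We have $0<\Delta_k\le Ce^{-ck}$.
\end{lem}

\begin{proof}
Let $Q_0,Q_1,\dots,Q_{2k}=Q_0$ be the reflection points of the ray of $w_k$. Walk
along this ray from $Q_0$ to $Q_{k-1}$ and return. Then walk in the opposite
direction from $Q_{2k}$ to $Q_{k-1}$ and return. This traces a closed polygon
$(Y_j)_{j\in\Z/4k\Z}$ with itinerary $w_{k-1}w_{k+1}$. It covers each side of the
ray twice, so its perimeter is $T(w_kw_k)$.

Let $P_j$ and $e_j$ be the reflection points and directions of the ray of
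$w_{k-1}w_{k+1}$. Summation by parts gives
\[
\sum_j\|Y_{j+1}-Y_j\|\ \ge\ \sum_j\langle e_j,Y_{j+1}-Y_j\rangle
=T(w_{k-1}w_{k+1})+\sum_j\langle e_j-e_{j-1},P_j-Y_j\rangle .
\]
By the law of reflection, $e_j-e_{j-1}$ is an outward normal at $P_j$, and its
length is at least $c$. Since $Y_j$ belongs to the same strictly convex body as
$P_j$, the $j$th term of the last sum is at least $c\|P_j-Y_j\|^2$. Keeping two
terms, we get
\begin{equation}\label{lower}
\Delta_k\ge c\bigl(\|P_0-Q_0\|^2+\|P_1-Q_1\|^2\bigr).
\end{equation}
Two consecutive reflection points determine a trajectory, while
$P_{2k-2}\in K_3$ and $Q_{2k-2}\in K_2$. Therefore $\Delta_k>0$.

For the upper bound, let $x=31(21)^\infty$ and $s_j=S(w_j,x)$. By
\eqref{dist} and \eqref{cocycle},
\begin{align*}
T(w_iw_j)&=s_i+s_j+O(\theta^{2i}+\theta^{2j}),\\
s_{j+1}-s_j&=S(31,(21)^jx)-S(31,(21)^{j-1}x)+S(21,(21)^{j-1}x)\\
&=T(21)+O(\theta^{2j}).
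\end{align*}
Hence $\Delta_k=(s_k-s_{k-1})-(s_{k+1}-s_k)+O(\theta^{2k})=O(\theta^{2k})$.
\end{proof}

\subsection{Coding by a Markov family}\label{markov}

This coding is needed only for Theorem \ref{t2}, whose hypothesis refers to it. Fix
a Markov family $\{R_i\}$ for the billiard flow, chosen as in
\cite[Sect.~2.1]{PS2}. Its rectangles are finitely many disjoint compact subsets of
the non-wandering set, lying away from $\partial K$. A bounded trajectory crosses
$R=\bigcup R_i$ exactly once between any two consecutive reflections. Each $R_i$
contains a chosen unstable leaf $U_i$, and $U=\bigcup U_i$.

We recall the standard properties of such a family \cite{B}. Recording the
rectangles visited identifies $R$ with a two-sided subshift of finite type, and $U$
with the corresponding one-sided subshift $\sAA$. The first return time to $R$ is
constant on stable leaves and defines a H\"older function $r$ on $\sAA$. None of
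this requires Lipschitz laminations. From now on $\theta$ and $M$ are chosen so
that $|f|_\theta$ and $|r|_\theta$ are finite and \eqref{dist} holds for both functions.

The Ruelle operators on $\saa$ and on $\sAA$ are, respectively,
\[
L_tg(x)=\frac1\lambda\sum_{\sigma y=x}e^{\I tf(y)}g(y),\qquad
\LL_tv(x)=\frac1\lambda\sum_{\sigma y=x}e^{\I tr(y)}v(y),\qquad t\in\R .
\]
In the following condition, $\Lip$ refers to the metric of the phase space.

\medskip
\noindent(D): {\it There are $C,\alpha,t_0\ge1$ and $\rho\in(0,1)$ such that
\[
\|\LL_t^nv\|_\infty\le C|t|^\alpha\rho^n\bigl(\|v\|_\infty+\Lip(v)\bigr)
\]
for all $|t|\ge t_0$, all $n\ge1$ and all Lipschitz functions $v:U\to\C$.}
\medskip

The operator $\LL_t$ is denoted by $\LL_{\I tr-h_0}$ in \cite{PS2}. The estimates
(3.14) assumed there bound $\LL_t^n$, in the norm $\|v\|_\infty+\Lip(v)/|t|$, by
$C\rho^{n-l}e^{lP}$, where $P$ is a constant and $0\le l<\log|t|$. Since
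$\rho^{-l}e^{lP}$ is at most a fixed power of $|t|$, they imply (D).

In either coding, the closed words of length $n$ correspond bijectively to the
fixed points of $B^n$ in $\mtb$, and the sum of $f$ or $r$ over the period is the
length of the ray. Therefore
\begin{equation}\label{Z}
Z_n(t):=\lambda^{-n}\sum_{x\in\saa,\ \sigma^nx=x}e^{\I tf_n(x)}
=\lambda^{-n}\sum_{x\in\sAA,\ \sigma^nx=x}e^{\I tr_n(x)},
\end{equation}
and each sum has at most $2\lambda^n$ terms.

\section{Ruelle operators and periodic sums}

\subsection{Reduction to cylinders}

For each word $w$ fix a sequence $x_w$ beginning with $w$.

\begin{lem}\label{freeze}
For $1\le m\le n$ and $t\in\R$,
\[
\Bigl|Z_n(t)-\sum_{|w|=m}L_t^n\one_w(x_w)\Bigr|\le2M|t|\theta^m .
\]
The same holds for $\LL_t$ and the words of $\sAA$.
\end{lem}

\begin{proof}
Let $u$ be a word of length $n$ beginning with $w$. The sequence $ux_w$ is
admissible exactly when $u$ is closed. Hence $L_t^n\one_w(x_w)$ is the sum of
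$\lambda^{-n}e^{\I tf_n(ux_w)}$ over such closed words $u$. Since
$x_w\sim_mu^\infty$, \eqref{dist} gives $|f_n(ux_w)-f_n(u^\infty)|\le M\theta^m$.
Now sum over $u$ and $w$ and use \eqref{Z}. The argument for $\LL_t$ is identical.
\end{proof}

\subsection{Bounded frequencies}

Each point of $\saa$ has exactly $\lambda$ preimages. Together with \eqref{dist},
this gives
\begin{equation}\label{LY}
\|L_t^ng\|_\infty\le\|g\|_\infty,\qquad
|L_t^ng|_\theta\le\theta^n|g|_\theta+M|t|\,\|g\|_\infty .
\end{equation}
For $t\ne0$ we use the norm
$\|g\|_t=\max\bigl\{\|g\|_\infty,\ |g|_\theta/(2M|t|)\bigr\}$ and the associated
operator norm. By \eqref{LY}, $\|L_t^n\|_t\le2$ for all $n\ge0$.

\begin{lem}\label{cancel}
Let $u,v$ be words of the same length $\ell$, both beginning with $3$ and ending
with $1$, such that $\Delta=T(u)-T(v)\in(0,1]$. Choose $j\ge1$ with
$M\theta^{j\ell}\le\Delta/40$, and put $m=(2j+1)\ell+1$. Then
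\[
\|L_t^n\|_t\le4\exp\Bigl(-\frac{\Delta^2}{100\,m\lambda^m}\,nt^2\Bigr),
\qquad 0<|t|\le1/\Delta,\quad n\ge0 .
\]
\end{lem}

\begin{proof}
Put $\delta=\Delta^2t^2/100\le1/100$. By iteration it suffices to show that
$\|L_t^m\|_t\le1-\delta\lambda^{-m}$. Let $\|g\|_t\le1$. From \eqref{LY} and
$\theta^m\le1/40$ we get
$|L_t^mg|_\theta/(2M|t|)\le\theta^m+1/2\le1-\delta$, so only the supremum norm remains.

Given $x\in\saa$, choose a letter $i\notin\{1,x_0\}$ and put $x'=ix$. Then
\[
y=u^{j+1}v^jx',\qquad y'=u^jv^{j+1}x'
\]
are distinct preimages of $x$ under $\sigma^m$. By \eqref{cocycle}, the difference
$D=f_m(y)-f_m(y')$ equals
\[
S(u,u^jv^jx')-S(v,v^jx')+\bigl[S(u^j,v^jx')-S(u^j,v^{j+1}x')\bigr].
\]
Three applications of \eqref{dist} give
$|D-\Delta|\le3M\theta^{j\ell}\le\Delta/10$. In particular $|tD|\le\pi$. Using also
$y\sim_{j\ell}y'$, we obtain
\[
|e^{\I tD}-1|\ge\frac2\pi|tD|\ge\frac{|t|\Delta}2,\qquad
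|g(y)-g(y')|\le2M|t|\theta^{j\ell}\le\frac{|t|\Delta}{20}.
\]
Let $\zeta=e^{\I tD}g(y)$ and $\zeta'=g(y')$. If $|\zeta|<1/2$, then
$|\zeta+\zeta'|\le3/2\le2-\delta$. Otherwise
$|\zeta-\zeta'|\ge|t|\Delta/4-|t|\Delta/20=|t|\Delta/5$, and the parallelogram law
gives $|\zeta+\zeta'|^2\le4-4\delta\le(2-\delta)^2$. In both cases, bounding the
other $\lambda^m-2$ terms by $1$, we find $|L_t^mg(x)|\le1-\delta\lambda^{-m}$.
\end{proof}

\begin{prop}\label{gauss}
For every $t_1\ge1$ there are $C,c>0$ such that
\[
|Z_n(t)|\le Ce^{-cnt^2},\qquad |t|\le t_1,\quad n\ge1 .
\]
\end{prop}

\begin{proof}
Since $Z_n(0)\le2$, we may assume $t\ne0$. If $|w|=m$, then $L_t^m\one_w(x)$ equals
$\lambda^{-m}e^{\I tf_m(wx)}$ or $0$, and which case occurs depends only on $x_0$.
So $\|L_t^m\one_w\|_t\le\lambda^{-m}$ by \eqref{dist}. There are at most
$2\lambda^m$ such words, and Lemma \ref{freeze} with $m=\lceil n/2\rceil$ yields
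\begin{equation}\label{half}
|Z_n(t)|\le2\,\|L_t^{\lfloor n/2\rfloor}\|_t+2M|t|\theta^{n/2}.
\end{equation}
By Lemma \ref{fold} there is $k$ with $0<\Delta_k\le1/t_1$. Lemma \ref{cancel} with
$u=w_kw_k$ and $v=w_{k-1}w_{k+1}$ gives the required bound for the first term. The
second term satisfies it too, because $|t|\le t_1$.
\end{proof}

\subsection{Small frequencies}

\begin{prop}\label{clt}
There are $\mu\in\R$ and $\beta>0$ such that
\[
e^{-\I n\mu t}Z_n(t)\to e^{-\beta^2\tau^2/4}
\qquad\text{as } n\to\infty \text{ and } \sqrt n\,t\to\tau\in\R .
\]
\end{prop}

\begin{proof}
Write $L=L_0$ and $\osc g=\sup g-\inf g$. Let $g$ be real with
$|g|_\theta<\infty$. Any two points $x,y\in\saa$ have at least $\lambda-1$ pairs of
preimages of the form $ix,iy$. Hence
$\osc Lg\le|g|_\theta+\lambda^{-1}\osc g$. Applying this to $L^ng$ and using
$|L^ng|_\theta\le\theta^n|g|_\theta$, we see that $\osc L^ng$ decays exponentially.
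The intervals $[\inf L^ng,\sup L^ng]$ are nested, so $L^ng$ converges uniformly and
exponentially fast to a constant $\bar g$. Thus $g^*=\sum_{n\ge1}(L^ng-\bar g)$
satisfies
\[
|g^*|_\theta<\infty,\qquad L(g+g^*)=\bar g+g^* .
\]

Now define
\[
\mu=\bar f,\quad F=f-\mu,\quad H=\tfrac12F^2+FF^*,\quad s=\bar H,\quad
h_t=1+\I tF^*-t^2H^*,
\]
and let $\widetilde L_tg=e^{-\I\mu t}L_tg=L(e^{\I tF}g)$. All errors and limits
below are in the supremum norm, which $\widetilde L_t$ does not increase. As
$t\to0$, Taylor's formula gives
\begin{align*}
\widetilde L_th_t&=L\bigl(1+\I t(F+F^*)-t^2(H+H^*)\bigr)+O(|t|^3)\\
&=1+\I tF^*-t^2(s+H^*)+O(|t|^3)=e^{-st^2}h_t+O(|t|^3).
\end{align*}
Iterating, we get $\widetilde L_t^nh_t=e^{-snt^2}h_t+O(n|t|^3)$ as long as $nt^2$ is
bounded. Since $h_t\to1$, it follows that $\widetilde L_t^n1\to e^{-s\tau^2}$ when
$n\to\infty$ and $\sqrt n\,t\to\tau$.

For $g$ as above and $k=\lfloor n^{1/4}\rfloor$ we have
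$\widetilde L_t^kg=L^kg+O(k|t|)\to\bar g$. Therefore
\[
\widetilde L_t^ng=\bar g\,\widetilde L_t^{n-k}1+o(1)\to\bar g\,e^{-s\tau^2}.
\]
Apply this to $\one_1,\dots,\one_{\kappa_0}$, whose sum is $1$. Lemma \ref{freeze}
with $m=1$ then gives $e^{-\I n\mu t}Z_n(t)\to e^{-s\tau^2}$. Finally,
Proposition \ref{gauss} implies $e^{-s\tau^2}\le Ce^{-c\tau^2}$ for all $\tau$. So
$s>0$, and we put $\beta=2\sqrt s$.
\end{proof}

\subsection{Large frequencies}

\begin{prop}\label{high}
If {\rm (D)} holds, then $|Z_n(t)|\le C|t|^\alpha e^{-cn}$ for all $|t|\ge t_0$ and
$n\ge1$.
\end{prop}

\begin{proof}
Let $\omega:R\to\mtb$ move a point back to its last reflection. This map is a
bijection, it conjugates the first return map to $B$, and it is Lipschitz by
transversality. The sets $\omega(R_i)$ are compact and disjoint, so their mutual
distances are at least some $d>0$. If the codes of $x,y\in U$ differ at a place
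$j<m$, then $B^j\omega(x)$ and $B^j\omega(y)$ are at least $d$ apart. Since $B$ is
Lipschitz, the distance from $x$ to $y$ is at least $e^{-Cm}$. Hence
$\Lip(\one_w)\le e^{Cm}$ for every word $w$ of $\sAA$ of length $m$.

The number of these words is also at most $e^{Cm}$. By (D) and Lemma \ref{freeze},
there is therefore a constant $C_0$ such that
\[
|Z_n(t)|\le C|t|^\alpha\rho^ne^{C_0m}+2M|t|\theta^m,\qquad1\le m\le n .
\]
Fix $\delta\in(0,1)$ with $\rho e^{C_0\delta}<1$ and take $m=\lceil\delta n\rceil$.
\end{proof}

\section{Proofs of Theorems 1 and 2}

Summing over primitive rays, define
\[
W_n(t)=(1-\lambda^{-1})\,\frac n{\lambda^n}\sum_{|\gamma|\le n}e^{\I tT_\gamma},
\qquad G_n(\tau)=|W_n(\tau/\sqrt n)|^2 .
\]
A primitive ray with $k$ reflections corresponds to exactly $k$ closed words of
length $k$. The remaining closed words of length $k$ are proper powers, and there
are $O(\lambda^{k/2})$ of them. Discarding the $O(\lambda^{n/2})$ rays with
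$|\gamma|\le n/2$, we obtain, uniformly in $t\in\R$,
\begin{equation}\label{W}
W_n(t)=(1-\lambda^{-1})\sum_{0\le j<n/2}\frac n{n-j}\,\lambda^{-j}Z_{n-j}(t)
+O(n\lambda^{-n/2}).
\end{equation}
(Counting non-primitive rays as well would change only the error term.)

Put $t=\tau/\sqrt n$ and multiply by $e^{-\I n\mu t}$. The $j$th term of the sum is
bounded by $4\lambda^{-j}$, and by Proposition \ref{clt} it tends to
$\lambda^{-j}e^{-\beta^2\tau^2/4}$. This proves the limit below, and the bound
follows from \eqref{W} and Proposition \ref{gauss}:
\begin{equation}\label{G}
G_n(\tau)\to e^{-\beta^2\tau^2/2},\qquad
G_n(\tau)\le Ce^{-c\tau^2}\quad\text{for } |\tau|\le t_1\sqrt n .
\end{equation}
Here $t_1\ge1$ is arbitrary, and $C,c$ depend on $t_1$.

\begin{lem}\label{fourier}
Let $0<\epsilon_n\le1$. Suppose that for every $E>0$ there is $t_1\ge1$ such that
\begin{equation}\label{tail}
\sqrt n\int_{t_1\le|t|\le E/\epsilon_n}|W_n(t)|^2\,dt\to0,\qquad n\to\infty .
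\end{equation}
Then \eqref{main} holds for all $a<b$.
\end{lem}

\begin{proof}
Let $\chi$ be a continuous integrable function whose Fourier transform
$\hat\chi(t)=\int\chi(y)e^{-\I ty}\,dy$ vanishes outside $[-E,E]$. Fourier inversion
gives
\begin{multline*}
\frac{(1-\lambda^{-1})^2n^{5/2}}{\epsilon_n\lambda^{2n}}
\sum_{|\gamma|,|\gamma'|\le n}\chi\Bigl(\frac{T_\gamma-T_{\gamma'}-z}{\epsilon_n}\Bigr)\\
=\frac1{2\pi}\int\hat\chi\Bigl(\frac{\epsilon_n\tau}{\sqrt n}\Bigr)\,
G_n(\tau)\,e^{-\I\tau z/\sqrt n}\,d\tau .
\end{multline*}
The functions $\hat\chi(\epsilon_n\tau/\sqrt n)\,G_n(\tau)$ converge in $L^1(\R)$ to
$\hat\chi(0)e^{-\beta^2\tau^2/2}$. Indeed, \eqref{G} and dominated convergence
apply on $|\tau|\le t_1\sqrt n$, and \eqref{tail} controls the rest. So, uniformly
in $z$, the right-hand side equals
\[
\frac{e^{-z^2/2\beta^2n}}{(2\pi)^{1/2}\beta}\int\chi(y)\,dy+o(1).
\]
By a theorem of Selberg (see \cite{V}), for each $E>0$ there are functions
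$\chi_\pm$ of the above kind with
\[
\chi_-\le\one_{[a,b]}\le\chi_+,\qquad\int\chi_\pm(y)\,dy=b-a\pm2\pi/E .
\]
The number $\pi(n,I_n(z))$ lies between the sums corresponding to $\chi_-$ and
$\chi_+$. Let $n\to\infty$ and then $E\to\infty$. Since $\lambda=e^{h_0}$, we get
\eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $\epsilon_n=1$, take $t_1=E+1$. The domain of integration in \eqref{tail} is
then empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{high} and \eqref{W}, there is $c_0>0$ such that
$|W_n(t)|\le C|t|^\alpha e^{-c_0n}$ for $|t|\ge t_0$. Take $t_1=t_0$ and
$\eta=c_0/(2\alpha+1)$. If $\epsilon_n\ge e^{-\eta n}$, the expression in
\eqref{tail} is at most
\[
C\sqrt n\,(Ee^{\eta n})^{2\alpha+1}e^{-2c_0n}=CE^{2\alpha+1}\sqrt n\,e^{-c_0n},
\]
which tends to $0$.
\end{proof}

\section{Shrinking intervals without Dolgopyat type estimates}

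Because the constants in Lemma \ref{cancel} are explicit, the same proof gives a
result on shrinking intervals for all open billiards. Polynomially shrinking
intervals were studied for ergodic sums by Pollicott and Sharp \cite{PoS2} under a
Diophantine condition, in the spirit of \cite{D2}. Here the inequality
\eqref{lower} takes the place of such a condition.

\begin{thm}\label{t3}
For every $K$ as in Sect.~$1$ there is $\eta>0$ such that \eqref{main} holds for
all $a<b$ and all sequences with $n^{-\eta}\le\epsilon_n\le1$.
\end{thm}

\begin{proof}
The two rays in \eqref{lower} reach different bodies after $2k-2$ steps. Since $B$
is Lipschitz, their initial points in $\mtb$ are at least $e^{-Ck}$ apart. These
points depend in a Lipschitz way on $(P_0,P_1)$ and $(Q_0,Q_1)$, so \eqref{lower}
gives $\Delta_k\ge e^{-Ck}$, with a larger $C$.

For $|t|\ge2$ let $k=\lceil C_1\log|t|\rceil$. By Lemma \ref{fold} we can fix $C_1$
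so large that $k\ge2$ and $\Delta_k\le1/|t|$. Apply Lemma \ref{cancel} to $u=w_kw_k$
and $v=w_{k-1}w_{k+1}$. Here $\ell=4k$, and the lower bound for $\Delta_k$ allows us
to choose $j$ independent of $k$. Then $m=O(\log|t|)$, and
$\Delta_k^2t^2/(100m\lambda^m)\ge|t|^{-p}$ for some constant $p>0$. Now \eqref{half}
yields
\[
|Z_n(t)|\le8\exp\bigl(-\lfloor n/2\rfloor\,|t|^{-p}\bigr)+2M|t|\theta^{n/2},
\qquad|t|\ge2 .
\]
Put $\eta=1/(2p)$. By \eqref{W}, $|W_n(t)|\le Ce^{-c\sqrt n}$ for
$2\le|t|\le En^\eta$, with constants depending on $E$. Thus \eqref{tail} holds with
$t_1=2$, and Lemma \ref{fourier} applies.
\end{proof}

This argument does not reach all subexponential sequences, because the two
branches used at frequency $t$ carry a weight which is polynomially small in $|t|$.
We do not know whether Theorem \ref{t2} holds without (D) for every open billiard
in dimension $N\ge3$.

\end{document}
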